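# The Alternating Fixpoint Procedure Is Essentially Optimal for Programs with Monotone Aggregates

Claude

*Autonomous unpublished manuscript*

## Abstract

The well-founded model of a ground program with $n$ atoms and size $N$ can be computed in $O(nN)$ steps, by the alternating fixpoint procedure or by program transformations. Both methods only need to evaluate rule bodies, so they extend to monotone aggregates given as black boxes. We prove that in this setting no method is substantially better. For every $N$ polynomial in $n$, every randomized algorithm needs $nN/n^{o(1)}$ evaluations to find the truth value of a single atom, whereas $O(N)$ evaluations suffice for the Fitting model. More generally, on programs for which the alternating fixpoint procedure takes about $r$ iterations, $rN/n^{o(1)}$ evaluations are necessary.

The bound is unconditional. It holds even if the model is total, every aggregate has only $n^{o(1)}$ arguments, and all other computation is free. It carries over to normal programs with small definite modules that can be executed but not read. We do not obtain a time bound for algorithms that may read every rule; that question remains open.

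## 1 Introduction

The well-founded semantics (Van Gelder *et al.*, 1991) assigns a single model to every program with recursion through negation. Least models of ground definite programs can be found in linear time (Dowling & Gallier, 1984), and so can the model of Fitting (1985). For the well-founded model of a ground program with $n$ atoms and size $N$, the general bound is $O(nN)$. It is attained by two bottom-up methods:

- The alternating fixpoint procedure (Van Gelder, 1993), which computes the true atoms and the possibly true atoms in turn.
- The transformation approach of Brass, Dix, Freitag and Zukowski (2001), which simplifies the program locally as long as it can and then searches for positive loops.

Both methods repeatedly pass over the whole program to see which atoms are still possibly true, although a pass may decide very few atoms. Can this repetition be avoided? Better bounds are known for restricted classes of programs (Berman *et al.*, 1995; Lonc & Truszczyński, 2001). We know of no published lower bound that is superlinear in the size of the program.

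We answer the question for algorithms that use rule bodies by evaluating them. The natural setting is that of programs with *monotone aggregates*, whose body conditions are arbitrary monotone functions. Such conditions arise from counting and summation (Pelov *et al.*, 2007; Alviano *et al.*, 2011) and from calls to external reasoners (Eiter *et al.*, 2011). The two methods above apply to these programs with $O(nN)$ evaluations.

Our main result, Theorem 18, says that this bound is optimal up to a factor $2^{O(\sqrt{\log n\log\log n})}$. This holds at every polynomial density and for every number of iterations. In particular, loop detection raises the number of evaluations from $O(N)$ to $N^{2-o(1)}$, whichever strategy is used.

The difficulty in proving such a bound is that each atom is decided only once. One must therefore force an algorithm to revisit almost the whole program in every iteration while almost nothing changes. In our programs, each iteration sends a secret key down a large tree. A few leaves recognize the key, and the paths leading to them carry a small unfounded set. Removing this set disconnects the old key and reveals the next one. Since little is used up, the same leaves serve for almost $n$ iterations. The inner nodes behave like majority functions on almost all inputs, so the tree cannot be searched from the top.

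Section 2 fixes the model of computation, and Section 3 gives the upper bounds. Section 4 constructs the hard programs, and Section 5 proves the lower bound. Section 6 transfers it to normal programs with modules. Related work and the limits of the result are discussed in Section 7. The longer proofs are in the appendices.

## 2 Preliminaries

All programs are finite and ground. A *normal rule* has the form $a\leftarrow \mathcal B,\mathbf{not}\,\mathcal C$, where $a$ is an atom and $\mathcal B,\mathcal C$ are sets of atoms.

A *monotone aggregate* consists of a set $S$ of atoms, its *scope*, and a function $f:2^S\to\{0,1\}$ such that $X\subseteq Y$ implies $f(X)\le f(Y)$. An *aggregate rule* has the form $a\leftarrow f$. It abbreviates the definite rules $a\leftarrow X$ for the minimal sets $X$ with $f(X)=1$. For example, if $f$ says that at least two of $x,y,z$ are true, then $a\leftarrow f$ stands for

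$$a\leftarrow x,y.\qquad a\leftarrow x,z.\qquad a\leftarrow y,z.$$

A *program* is a collection of normal rules and aggregate rules. Its well-founded model is that of the normal program which it abbreviates. The *size* of a normal rule is its number of literals, including the head. The size of an aggregate rule is $|S|+1$, and the size of a program is the sum of the sizes of its rules. Logarithms are binary.

*Definition 1 (Skeleton and Calls)*
The *skeleton* of a program consists of its normal rules and of the head and scope of each aggregate rule. An *evaluation algorithm* is given the skeleton. It learns about the aggregates through *calls*: it names an aggregate $f$ and any subset $X$ of its scope, and receives $f(X)$. Its cost is the maximal number of calls. It may be randomized, and all other computation is free.

## 3 The Alternating Fixpoint Procedure

We follow the formulation of Brass *et al.* (2001).

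*Definition 2 (Consequence Operator)*
Let $I,J$ be sets of atoms. The set $T_{P,J}(I)$ contains

- the head of each rule $a\leftarrow\mathcal B,\mathbf{not}\,\mathcal C$ of $P$ with $\mathcal B\subseteq I$ and $\mathcal C\cap J=\emptyset$, and
- the head of each rule $a\leftarrow f$ of $P$ with $f(I\cap S)=1$, where $S$ is the scope of $f$.

*Definition 3 (Alternating Fixpoint Procedure)*
Let $K_0$ be the least model of the rules of $P$ without negation. For $i\ge0$ let

$$U_i:=\mathrm{lfp}(T_{P,K_i}),\qquad K_{i+1}:=\mathrm{lfp}(T_{P,U_i}).$$

The *depth* of $P$ is the least $j$ with $(K_j,U_j)=(K_{j+1},U_{j+1})$.

*Theorem 4 (Van Gelder, 1993; see Brass et al., 2001, Theorem 3 and Lemma 4)*
For all $i$ we have $K_i\subseteq K_{i+1}$, $U_i\supseteq U_{i+1}$ and $K_i\subseteq U_i$. If $j$ is the depth of $P$, then the atoms true in the well-founded model are those in $K_j$, and the false atoms are those outside $U_j$.

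*Lemma 5 (Upper Bounds)*
Let $P$ have $n$ atoms, size $N$ and depth $j$. Then $j\le n$, and the well-founded model can be computed with $2(j+2)N$ calls. The Fitting model can be computed with $2N$ calls.

*Proof*
If $K_i=K_{i+1}$ then $U_i=U_{i+1}$. So the sets $K_i$ grow strictly up to index $j$, and $j\le n$.

To compute one least fixpoint, call each aggregate once at the start and again whenever an atom of its scope is derived. This takes at most $N$ calls. The procedure computes $2(j+2)$ least fixpoints.

For the Fitting model, evaluate each aggregate on the atoms known to be true and on the atoms not known to be false. Do this at the start and whenever an atom of its scope is decided. □

## 4 A Family of Hard Programs

The construction has integer parameters $m\ge2$, $d\ge1$, $k\ge1$, $e\ge1$ and $R$ with $1\le R\le m^d$. We put

$$D:=4mk,\qquad C:=\{1,\dots,k\}\times\{1,\dots,4m\}.$$

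The underlying graph is a $D$-ary tree of height $d$ in which the upper nodes come in many copies. Each copy is responsible for an interval of the $R$ *rounds*.

*Definition 6 (Network)*
A *node* of level $h$, where $0\le h\le d$, is a pair $v=(\nu,j)$ with $\nu\in C^h$ and $0\le j\le\lfloor (R-1)/m^h\rfloor$. Its *period* is

$$per(v):=\{\,t\mid 0\le t<R,\ \lfloor t/m^h\rfloor=j\,\}.$$

If $h<d$, the *children* of $v$ are the nodes $(\nu x,\lfloor j/m\rfloor)$ for $x\in C$. The first component of $x$ divides them into $k$ *blocks* of $4m$ children each. The nodes of level $0$ are the *roots* $\rho_t:=(\varepsilon,t)$, $0\le t<R$. The nodes of level $d$ are the *leaves*.

A node $w$ that is not a root has between $1$ and $m$ parents, and these all have the same children. We list them as $v_1,\dots,v_p$ in order of their second components. Their periods are consecutive nonempty intervals that partition $per(w)$.

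We use three kinds of atoms, where $1\le i\le k$ and $b\in\{0,1\}$:

- $key(v,i,b)$ for every node $v$ and for one extra symbol $v=\rho_R$,
- $sig(v,b)$ for every node $v$ that is not a root,
- $pass(v,w)$ for every node $v$ and child $w$ of $v$.

Each node has a set $In(v)$ of *inputs* and a set $Out(v)$ of *outputs*. The inputs of a leaf are its own $2k$ key atoms. The inputs of any other node are the $2D$ atoms $sig(w,b)$ of its children. The outputs of $v$ are its atoms $pass(v,w)$, together with $sig(v,0)$ and $sig(v,1)$ if $v$ is not a root, or with the key atoms of $\rho_{t+1}$ if $v=\rho_t$.

*Definition 7 (Skeleton)*
The skeleton consists of the following rules.

1. The facts $key(\rho_0,i,0)$ for $1\le i\le k$.

2. For every node $w$ with parents $v_1,\dots,v_p$, every $s\le p$, and all $i,b$:
$$key(w,i,b)\leftarrow key(v_s,i,b),\ pass(v_1,w),\dots,pass(v_{s-1},w),\ \mathbf{not}\,pass(v_s,w).$$

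3. For every non-root node $w$ with parents $v_1,\dots,v_p$ and every child $u$ of $w$:
$$pass(w,u)\leftarrow pass(v_1,w),\dots,pass(v_p,w).$$

4. For every node $v$ and every $a\in Out(v)$, aggregate rules with head $a$ and scope $In(v)$. There is one such rule if $v$ is not a leaf. If $v$ is a leaf, there are $e$ of them, with *indices* $1,\dots,e$.

The *goal* is the atom $key(\rho_R,1,1)$.

By the rules of type 2, a node takes its key from the first parent that does not pass over it. By the rules of type 3, a node that all its parents pass over does the same to its own children.

*Lemma 8 (Size)*
The skeleton has at most $8D^{d+2}$ atoms and size at most $8eD^{d+2}$. Every scope has at most $2D$ atoms.

*Proof*
Level $h$ has at most $D^hm^{d-h}$ nodes, so there are at most $2D^d$ nodes. Let $e=1$. For one node, the rules of types 2, 3 and 4 have total sizes at most $2km(m+2)$, $D(m+1)$ and $(D+2k)(2D+1)$. Together with the $k$ facts, this is at most $4D^2$. A larger $e$ adds no atoms and multiplies the size by at most $e$. □

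The aggregates are determined by a random experiment.

*Definition 9 (Rounds)*
Let $q_0:=0\dots0\in\{0,1\}^k$. For $t=0,\dots,R-1$, *round* $t$ proceeds as follows.

1. The root $\rho_t$ is *active* in round $t$.
2. Going down level by level, each active non-leaf *picks* one child from each of its $k$ blocks. The choice is uniform among the children in that block that were not picked in an earlier round. Each picked child $w$ is active in round $t$ and receives a uniform bit $\sigma_w$.
3. Each active leaf $v$ receives a uniform index $\iota_v\in\{1,\dots,e\}$.
4. A uniform string $q_{t+1}\in\{0,1\}^k$ is drawn.

Every choice uses fresh randomness. A node that is never active is *idle*.

*Lemma 10 (Picks)*
If $v$ is active in round $t$, then $t\in per(v)$. Every node is picked at most once and is active in at most one round. Every pick is made among more than $3m$ candidates.

*Proof*
The first claim follows by induction on the level, since the period of a child contains that of its parent. The parents of a node have disjoint periods, so at most one of them is active in any round. A picked node is never picked again, which gives the second claim. Finally, the $4m$ nodes of a block share at most $m$ parents, and each parent picks from the block at most once. □

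Let $v$ be active in round $t$. We define

$$Key^+(v):=\{key(v,i,q_t[i])\mid 1\le i\le k\},\qquad Key^-(v):=\{key(v,i,1-q_t[i])\mid 1\le i\le k\},$$

and we define $Key^\pm(\rho_R)$ in the same way from $q_R$. If $v$ is a leaf, let $In^\pm(v):=Key^\pm(v)$. Otherwise let

$$In^+(v):=\{sig(w,\sigma_w)\mid v\text{ picks }w\},\qquad In^-(v):=\{sig(w,1-\sigma_w)\mid v\text{ picks }w\}.$$

The set $Out^-(v)$ consists of the atoms $pass(v,w)$ for which $v$ picks $w$, together with $sig(v,1-\sigma_v)$ if $v$ is not a root, or with $Key^-(\rho_{t+1})$ if $v=\rho_t$. The remaining outputs of $v$ form $Out^+(v)$.

*Definition 11 (Aggregates)*
For $X\subseteq In(v)$, let $maj_v(X)=1$ iff $|X|>|In(v)|/2$.

An aggregate of a node $v$ is *marked in round* $t$ if $v$ is active in round $t$ and, in case $v$ is a leaf, the aggregate has index $\iota_v$. A marked aggregate with head $a$ is

$$f(X):=\begin{cases} maj_v(X)\ \vee\ [\,In^+(v)\subseteq X\,] & \text{if } a\in Out^+(v),\\ maj_v(X)\ \wedge\ [\,In^-(v)\cap X\neq\emptyset\,] & \text{if } a\in Out^-(v).\end{cases}$$

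Every other aggregate of $v$ is $maj_v$.

All these functions are monotone. So every outcome of the experiment defines a program with the skeleton of Definition 7.

*Theorem 12 (Well-Founded Model)*
For every outcome, the program has depth at most $R+1$ and its well-founded model is total. The goal is true iff $q_R[1]=1$.

*Proof*
See Appendix A.

*Remark 13 (Intuition)*
In iteration $t$, the key $q_t$ flows from $\rho_t$ to a large share of the leaves. Only the leaves active in round $t$ recognize it. Their signals travel back up and produce $q_{t+1}$.

At this point the negative literals do not yet separate the keys. The new key mixes with the old one, the majorities fire, and the rest of the program appears possibly true. Only a small set of atoms, belonging to the active nodes, is found to be unfounded. Once these are false, the atoms $pass(v,w)$ for unpicked $w$ become true and cut off $q_t$. This description is not used in the proofs.

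## 5 The Lower Bound

Fix a deterministic evaluation algorithm for the skeleton of Definition 7 that makes at most $Q$ calls. We view it as a decision tree of height at most $Q$, completed arbitrarily on sequences of answers that fit no program. We compare its real run with a run in which the secrets are disclosed one round at a time.

*Definition 14 (Simulated Run)*
The *simulated run* starts in phase $0$. In phase $t<R$, a call $f(X)$ to an aggregate of a node $v$ is answered as follows.

1. If $f$ is marked in a round before $t$, the answer is $f(X)$.
2. If $f$ is marked in round $t$ and $v$ is a leaf, the answer is $f(X)$, and phase $t+1$ begins.
3. Otherwise the answer is $maj_v(X)$.

In phase $R$, all calls are answered correctly.

The simulation is almost never wrong, and it advances slowly.

*Lemma 15 (Wrong Answers)*
The probability that the simulated run contains a wrong answer is at most $R^2Q\,(2/3)^k$.

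*Proof*
See Appendix B.

*Lemma 16 (Slow Progress)*
If $em^d\ge16$ and $Q\le Rem^d/64$, then the simulated run reaches phase $R$ with probability at most $1/8$.

*Proof*
See Appendix B.

*Proposition 17*
Let $em^d\ge16$ and $k\ge8\log(em^d)$. Suppose that a randomized evaluation algorithm returns the truth value of the goal with probability at least $2/3$ on every program of Section 4. Then it makes more than $Rem^d/64$ calls.

*Proof*
Suppose it makes at most $Q\le Rem^d/64$ calls. By averaging (Yao, 1977), we can fix its random bits so that it is correct with probability at least $2/3$ over the experiment of Definition 9.

The string $q_R$ enters only the aggregates of $\rho_{R-1}$. Before phase $R$, the simulated run answers calls to these by majority. Hence the event that phase $R$ is reached does not depend on $q_R$, and neither does the output when phase $R$ is not reached. By Theorem 12 and Lemma 16, the simulated run returns the correct value with probability at most

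$$\tfrac18+\tfrac78\cdot\tfrac12=\tfrac9{16}.$$

The real run equals the simulated run unless the latter contains a wrong answer. Since $R\le m^d$, we have $R^2Q\le(em^d)^4/64$. Also $(2/3)^k\le2^{-k/2}\le(em^d)^{-4}$. By Lemma 15, the real run is therefore correct with probability at most $9/16+1/64<2/3$, a contradiction. □

We can now state the main result. Let $\lambda(n):=\sqrt{\log n\,\log\log n}$.

*Theorem 18 (Optimality of the Alternating Fixpoint Procedure)*
For every $\gamma\ge1$ there is a constant $c$ such that the following holds for all sufficiently large $n$ and all integers $N,r$ with $n\le N\le n^\gamma$ and $1\le r\le n$. There is a family of programs with a common skeleton and a common goal atom such that:

1. each program has at most $n$ atoms, size at most $N$, and scopes of at most $2^{c\lambda(n)}$ atoms;
2. each program has depth at most $r+1$ and a total well-founded model;
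3. every randomized evaluation algorithm that returns the truth value of the goal with probability at least $2/3$ on each program makes at least
$$\frac{rN}{2^{c\lambda(n)}}$$
calls.

*Proof*
Write $\lambda=\lambda(n)$ and put

$$m:=2^{\lceil\lambda\rceil},\qquad k:=\lceil8\log N\rceil,\qquad e:=\lfloor N/n\rfloor .$$

Then $D=4mk=2^{O(\lambda)}$. Let $d$ be the largest integer with $8D^{d+2}\le n$, and let $R:=\min(r,m^d)$. For large $n$ we have $d\ge1$ and $m^d\ge16$. Claims 1 and 2 follow from Lemma 8 and Theorem 12.

Since $d\le(\log n)/\lambda$ and $\log(4k)=O(\log\log n)$, we have $(4k)^d=2^{O(\lambda)}$. The maximality of $d$ gives

$$m^d=\frac{D^d}{(4k)^d}>\frac{n}{8D^3(4k)^d}=\frac{n}{2^{O(\lambda)}}.$$

Consequently $R\ge r/2^{O(\lambda)}$ and $em^d\ge N/2^{O(\lambda)}$. Moreover $em^d\le N$, so $k\ge8\log(em^d)$. Claim 3 now follows from Proposition 17. □

By Lemma 5, the alternating fixpoint procedure solves these programs with $O(rN)$ calls. The case $r=n=N$ gives the bound $N^{2-o(1)}$. If a slightly smaller exponent is acceptable, the aggregates can be made much smaller.

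*Corollary 19 (Polylogarithmic Scopes)*
For every $\epsilon>0$, there are programs of size at most $N$ with scopes of size $(\log N)^{O(1/\epsilon)}$ that require $\Omega(N^{2-\epsilon})$ calls.

*Proof*
We may assume $\epsilon\le1$. Put $\ell:=\lceil2/\epsilon\rceil$, $k:=\lceil8\log N\rceil$, $m:=k^\ell$ and $e:=1$. Let $d$ be maximal with $8D^{d+2}\le N$, and let $R:=m^d$. Then $D^d=N^{1-o(1)}$, and $\log m/\log D$ tends to $\ell/(\ell+1)$. Proposition 17 gives more than $m^{2d}/64=N^{2-2/(\ell+1)-o(1)}$ calls. □

Scopes of at least logarithmic size are unavoidable. If all scopes have at most $s$ atoms, then $2^sN$ calls reveal the whole program.

## 6 Normal Programs with Modules

The hard programs do not rely on complicated aggregates. Call a definite program a *module* if it is acyclic and defines one head atom from a list of input atoms, using auxiliary atoms that occur nowhere else. To *execute* a module is to choose truth values for its inputs and observe whether the head is derived.

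*Lemma 20 (Modules)*
Each aggregate rule of Section 4 with a scope of size $s$ can be replaced by a module of size $O(s^2)$ that computes the same function. This does not change the well-founded model on the original atoms.

*Proof*
Let $x_1,\dots,x_s$ be the scope and $a$ the head. Use auxiliary atoms $c_{i,j}$ for $0\le j\le i\le s$, with the facts $c_{i,0}$ and the rules

$$c_{i,j}\leftarrow c_{i-1,j}\quad(j<i),\qquad\qquad c_{i,j}\leftarrow c_{i-1,j-1},\,x_i\quad(j\ge1).$$

Then $c:=c_{s,s/2+1}$ expresses $maj_v$. For an unmarked aggregate, add $a\leftarrow c$. For a marked aggregate with $a\in Out^+(v)$, add $a\leftarrow c$ and $a\leftarrow In^+(v)$. For a marked aggregate with $a\in Out^-(v)$, add $a\leftarrow c,x$ for every $x\in In^-(v)$.

The auxiliary atoms never occur negatively. So each least fixpoint in Definition 3 is unchanged on the original atoms. □

*Corollary 21 (Normal Programs)*
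Consider normal programs of size at most $N$ that consist of visible rules and of modules of size $N^{o(1)}$ which can be executed but not read. Every randomized algorithm that answers ground queries under the well-founded semantics with probability at least $2/3$ needs $N^{2-o(1)}$ executions in the worst case.

*Proof*
Apply Lemma 20 to Theorem 18 with equal values of the three parameters. The size grows by a factor $2^{O(\lambda)}$, and an execution is a call. □

The bound survives if we grant, at unit cost, any operation that can be simulated by $N^{o(1)}$ calls. Examples are finding a subset-minimal reason for the value of an aggregate, and computing the well-founded model of a subprogram of size $N^{o(1)}$ under given values of the other atoms.

A total well-founded model is also the unique stable model (Van Gelder *et al.*, 1991). So the bound applies to finding a stable model by evaluation, even when there is exactly one.

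## 7 Discussion

### *Transformation Approach and Top-Down Methods*

Brass *et al.* (2001) show that their four local transformations compute the Fitting model (their Theorem 15), and that adding loop detection gives the well-founded model in quadratic time (their Lemma 26). Their strategies gain by postponing loop detection. In our cost measure, the local steps need $O(N)$ calls and each loop detection needs at most $N$.

Theorem 18 shows that the worst case of this method cannot be improved by more than a subpolynomial factor. Neither a different strategy nor further transformations can help, as long as they access aggregates by evaluation. The theorem concerns a single ground query, so it equally covers magic sets and SLG resolution (Chen & Warren, 1996) when they treat aggregates in this way.

### *Faster Algorithms for Special Classes*

Berman *et al.* (1995) improve the $O(nN)$ bound for dense programs with at most two positive atoms per body. Lonc and Truszczyński (2001) obtain $O(n^2+N)$ for at most one positive atom per body. Chatterjee and Henzinger (2012) obtain $O(n^2)$ for Büchi games on $n$ vertices, which have the same nesting of fixpoints.

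These bounds remain quadratic on sparse inputs. By Theorem 18, their polynomial gains on dense inputs do not extend to general monotone conditions given as black boxes.

### *Other Lower Bounds*

The closest earlier result is due to Parys (2013). He shows that evaluating a fixpoint expression with one $\mu$ and one $\nu$ over an $n$-element set needs $\Omega(n^2/\log n)$ queries when the whole monotone operator is one black box. Each of its $n$ outputs may depend on all arguments, so the corresponding program has size $\Theta(n^2)$, which exceeds the bound. In our programs every black box is small, and the bound is almost the square of the total size.

The conditional lower bounds of Chatterjee *et al.* (2016) concern games with many Büchi conditions. The unconditional bounds for pebble games (Adachi *et al.*, 1984; Berkholz, 2013) concern succinctly given games and stay below the size of the explicit game graph.

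### *Origin of the Techniques*

Hiding a small set inside a function that looks symmetric on almost all inputs is a standard device in oracle lower bounds (Blum *et al.*, 1998; Svitkina & Fleischer, 2011). Trees whose upper nodes come in many single-use copies appear in garbled RAM (Garg *et al.*, 2015), and single-use components also underlie the cyclic circuits of Heath (2023).

The new ingredient is their combination with negation. A hidden short reason for truth and a hidden short reason for falsity together let each iteration undo its effect on the shared tree while using up very little of it.

### *Explicitly Given Programs*

Our result is not a time lower bound for normal programs whose rules can all be read. The hard family becomes easy in that case, because the modules of Lemma 20 display their secrets. Whether explicitly given programs can be evaluated in time $O(N^{2-\epsilon})$ remains open.

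Corollary 21 does restrict the form of such an algorithm. It would have to use more about small acyclic definite subprograms than can be learned by executing them, although these subprograms contain neither loops nor negation.

## 8 Conclusion

We have determined, up to a subpolynomial factor, how many evaluations are needed to compute the well-founded model of a program with black-box monotone aggregates. The answer is the product of the size of the program and the number of iterations of the alternating fixpoint procedure. In the worst case, the possibly true atoms must in effect be recomputed in every iteration. This gives a nearly quadratic separation between the well-founded semantics and the Fitting semantics, without any complexity assumption.

## A Proofs of Section 4

*Proof of Theorem 12.*
For $t<R$, let $G_t$ be the union of the sets $Key^+(v)\cup Out^+(v)$ over all nodes $v$ active in round $t$. Let $F_t$ be the corresponding union of the sets $Key^-(v)\cup Out^-(v)$. For each such $v$ we have $In^+(v)\subseteq G_t$ and $In^-(v)\subseteq F_t$.

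We prove the following claims by induction on $t$. Claims (a) and (b) are for $t\le R$, and claims (c) and (d) are for $t<R$.

- **(a)** $Key^+(\rho_t)\subseteq K_t$ and $Key^-(\rho_t)\cap U_t=\emptyset$.
- **(b)** If $per(v)\subseteq\{0,\dots,t-1\}$ and $w$ is a child of $v$ that $v$ does not pick, then $pass(v,w)\in K_t$.
- **(c)** $F_t\cap U_t=\emptyset$.
- **(d)** $G_t\subseteq K_{t+1}$.

We use the inclusions of Theorem 4 without further mention.

**Claim (a).** For $t=0$, the atoms of $Key^+(\rho_0)$ are facts, and those of $Key^-(\rho_0)$ are heads of no rule. For $t>0$ we have $Key^\pm(\rho_t)\subseteq Out^\pm(\rho_{t-1})$, so the claim follows from (c) and (d) for $t-1$.

**Claim (b).** We use an inner induction on the level of $v$. If $v$ is active in some round $t'$, then $t'<t$ by Lemma 10. Hence $pass(v,w)\in G_{t'}\subseteq K_t$.

If $v$ is idle, then it is not a root, and none of its parents picks it. Their periods lie in $per(v)$, so by the inner induction $pass(u,v)\in K_t$ for every parent $u$. Since $K_t$ is closed under the rules of type 3, it contains $pass(v,w)$.

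For the next two claims we need one observation. Let $w$ have parents $v_1,\dots,v_p$, and suppose $v_s$ picks $w$ in round $t$. Then $t\in per(v_s)$, so the periods of $v_1,\dots,v_{s-1}$ lie before $t$. None of these nodes picks $w$, by Lemma 10. Thus (b) gives

$$pass(v_1,w),\dots,pass(v_{s-1},w)\in K_t,\qquad\text{while}\qquad pass(v_s,w)\in F_t.\tag{$*$}$$

**Claim (c).** Let $I:=U_t\setminus F_t$. We have $T_{P,K_t}(I)\subseteq U_t$. It suffices to show that no atom of $F_t$ lies in $T_{P,K_t}(I)$. Then $I$ is closed under $T_{P,K_t}$, and so it contains the least fixpoint $U_t$. There are three cases.

1. The atoms of $Key^-(\rho_t)$ are not in $U_t$, by (a).

2. Let $key(w,i,b)\in Key^-(w)$, where $v_s$ picks $w$ in round $t$. Only rules of type 2 have this head.
   - The rules for the parents before $v_s$ have a negative literal that is blocked, by $(*)$.
   - The rule for $v_s$ needs $key(v_s,i,b)$, which is in $F_t$.
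   - The rules for the later parents need $pass(v_s,w)$, which is in $F_t$.

3. Let $a\in Out^-(v)$ with $v$ active in round $t$.
   - The marked aggregate for $a$ is false on $I$, because $In^-(v)\cap I=\emptyset$.
   - Unmarked aggregates for $a$ exist only if $v$ is a leaf. They are false on $I$, because $In^-(v)$ is then half of $In(v)$.
   - A rule of type 3 for $a$ exists only if $v$ is not a root. It needs $pass(u,v)$ for the node $u$ that picks $v$, and this atom is in $F_t$.

**Claim (d).** The set $K_{t+1}$ contains $K_t$ and is closed under $T_{P,U_t}$. By (a), it contains $Key^+(\rho_t)$.

Suppose it contains $Key^+(v_s)$, and $v_s$ picks $w$ in round $t$. By $(*)$ and (c), the rules of type 2 for $v_s$ derive $Key^+(w)$. Going down the levels, we get $Key^+(v)\subseteq K_{t+1}$ for every node $v$ active in round $t$.

Now go up the levels. For an active leaf, $In^+(v)=Key^+(v)\subseteq K_{t+1}$. For any other active node, $In^+(v)$ lies in the union of the sets $Out^+(w)$ of the children it picks, which are already in $K_{t+1}$. In both cases the marked aggregates derive $Out^+(v)$. This completes the induction.

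By (a) for $t=R$, the goal is true if $q_R[1]=1$ and false otherwise.

By (b) for $t=R$, the atom $pass(v,w)$ is in $K_R$ if $v$ does not pick $w$. By (c), it is outside $U_R$ if $v$ picks $w$. So $K_R$ and $U_R$ agree on all atoms that occur negatively. Therefore $T_{P,K_R}=T_{P,U_R}$, and $K_{R+1}=U_R$. Since $K_{R+1}\subseteq U_{R+1}\subseteq U_R$, the three sets are equal. Hence the model is total and the depth is at most $R+1$. □

## B Proofs of Section 5

Let $H_t$ denote all choices made in the rounds before $t$. It determines $q_t$, the aggregates marked before round $t$, and their values. By induction on $t$, it also determines whether the simulated run reaches phase $t$ and, if so, the run up to that point.

Suppose phase $t<R$ is reached. Its *blind continuation* is the sequence of calls that the algorithm would make from then on if case 2 of Definition 14 were omitted. This sequence is determined by $H_t$ and has at most $Q$ members. The calls of phase $t$ form an initial segment of it. The segment ends with the first call to a leaf aggregate marked in round $t$, if there is one.

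*Proof of Lemma 15.*
Fix $t<R$ and $H_t$. Fix a call $f(X)$ of the blind continuation, where $f$ belongs to the node $v$. The call can be answered wrongly in phase $t$ only if $f(X)\ne maj_v(X)$ and $f$ is marked in a round $t'\ge t$, with $t'>t$ if $v$ is a leaf. We bound the probability of this event.

*Case 1: $v$ is not a leaf.* Here $|In(v)|=2D$. By Definition 11, the event implies

- $In^+(v)\subseteq X$, if $|X|\le D$;
- $In^-(v)\subseteq In(v)\setminus X$, if $|X|>D$.

In either case a set $Y$ with $|Y|\le D$ must contain $In^+(v)$ or $In^-(v)$, and both $Y$ and the sign are determined by $X$.

The node $v$ makes its picks at most once. Condition further on all choices made before it does so. Each of $In^+(v)$ and $In^-(v)$ has one atom per block. These atoms are independent across blocks, and by Lemma 10 each is uniform over more than $6m$ possibilities. Let $y_\beta$ be the number of atoms of $Y$ in block $\beta$. By the inequality of arithmetic and geometric means, the probability is at most

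$$\prod_{\beta=1}^k\frac{y_\beta}{6m}\le\Big(\frac{D}{6mk}\Big)^k=\Big(\frac23\Big)^k.$$

*Case 2: $v$ is a leaf.* Here $In^+(v)$ and $In^-(v)$ partition $In(v)$ into two sets of size $k$. If $|X|>k$, then $X$ meets $In^-(v)$, and $f(X)=maj_v(X)=1$. If $|X|\le k$, the two functions can differ only for $X=In^+(v)$.

So the event implies that $X$ spells out one of $q_{t+1},\dots,q_{R-1}$. Each of these strings is uniform given $H_t$. The probability is therefore at most $R\,2^{-k}$.

Both bounds are at most $R\,(2/3)^k$. There are at most $R$ blind continuations, each with at most $Q$ calls. A union bound proves the lemma. □

*Proof of Lemma 16.*
Fix $t<R$ and $H_t$, and consider an aggregate of a leaf $(\nu,0)$. Let $\nu_h$ be the prefix of $\nu$ of length $h$. By Lemma 10, the leaf is active in round $t$ only if, for each $h<d$, the node $(\nu_h,\lfloor t/m^h\rfloor)$ picks the node $(\nu_{h+1},\lfloor t/m^{h+1}\rfloor)$ in that round.

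Given the earlier choices, each of these $d$ picks has probability at most $1/m$. The index of the aggregate is then chosen with probability $1/e$. So the aggregate is marked in round $t$ with probability at most $1/(em^d)$.

Let $L:=\lfloor em^d/16\rfloor$. Since $em^d\ge16$, we have $L\ge em^d/32$, and hence $Q\le RL/2$.

Call phase $t$ *short* if it is reached and phase $t+1$ begins after at most $L$ of its calls. This requires one of the first $L$ calls of the blind continuation to go to a leaf aggregate marked in round $t$. The probability of that is at most $L/(em^d)\le1/16$. By Markov's inequality, at least $R/2$ phases are short with probability at most $1/8$.

Suppose phase $R$ is reached and fewer than $R/2$ phases are short. Then more than $R/2$ phases have more than $L$ calls each, which contradicts $Q\le RL/2$. So phase $R$ is reached with probability at most $1/8$. □
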